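\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\title[Large powers of multitwists]{Large powers of multitwists and the unsolvability of the generalized isomorphism problem for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\gam}{\Gamma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\yt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}

\begin{document}
\begin{abstract}
Koberda showed that large powers of finitely many mapping classes with connected supports generate a right-angled Artin group which can be read off from the surface. He asked for an algorithm identifying the group generated by large powers of arbitrary mapping classes, and conjectured that the underlying problem about subgroups of right-angled Artin groups is solvable. We disprove the conjecture and show that no such algorithm exists for $\Mod_{g,p}$ when $3g-3+p\geq 3$. This includes every closed surface of genus at least two, and the same holds for braid groups on at least five strands. Already for multitwists with at most three components, it is undecidable whether large powers generate a right-angled Artin group or a group which is not finitely presentable. When $3g-3+p\geq 4$, the two outcomes can be made to have the same finite and solvable quotients.
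\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Overview}
Farb conjectured that sufficiently large powers of finitely many mapping classes generate a right-angled Artin group. Koberda \cite{Kob} proved this for irredundant collections of Dehn twists and pseudo-Anosov maps of connected subsurfaces. He also showed by example that some hypothesis on the supports is necessary. This left the problem of saying what large powers of arbitrary mapping classes do generate, and of characterizing the collections for which Farb's conjecture holds.

We show that neither task can be carried out by an algorithm. The passage to large powers removes the braid, chain and lantern relations, but the relations which remain can encode any finite presentation.

\subsection{Groups generated by large powers}
Let $\Sigma=\Sigma_{g,p}$ be an orientable surface of genus $g$ with $p$ punctures, and let $\xi(\Sigma)=3g-3+p$ be its {\bf complexity}. Mapping classes are given as words in a fixed finite generating set of $\Mod_{g,p}$. For a finite set $\mF\subset\Mod_{g,p}$ we write $\mF^N=\{f^N\mid f\in\mF\}$. A {\bf multitwist} is a product of powers of Dehn twists about disjoint curves, which are its {\bf components}.

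The {\bf generalized isomorphism problem} \cite[\S7.2]{Kob} asks for an algorithm which, given $\mF$, returns the isomorphism type of $\langle\mF^N\rangle$ for a suitable $N=N(\mF)$. The answer is to be an entry of a list in which no isomorphism type is repeated.

For a finite graph $\gam$, let $A(\gam)$ be the right-angled Artin group generated by the vertices of $\gam$, with adjacent vertices commuting. A {\bf clique element} is a product of powers of pairwise adjacent vertices. A subgroup generated by finitely many clique elements is {\bf enveloped} by $A(\gam)$. Suitable powers of arbitrary mapping classes generate an enveloped group, and Koberda conjectured that the isomorphism problem for enveloped groups is solvable \cite[\S7.2]{Kob}.

Our main result is the following.

\begin{thm}\label{t:main}
Suppose $\xi(\Sigma)\geq 3$. There are a non-recursive set $W\subset\mathbb{N}$, a computable sequence of finite graphs $\gam_i$, and a computable sequence of finite sets $\mF_i\subset\Mod_{g,p}$ of multitwists with at most three components, such that for every $N\geq 1$:
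\begin{enumerate}
\item If $i\in W$ then $\langle\mF_i^N\rangle\cong A(\gam_i)$.
\item If $i\notin W$ then $H_2(\langle\mF_i^N\rangle,\bZ)$ is not finitely generated. In particular, $\langle\mF_i^N\rangle$ is not finitely presentable.
\end{enumerate}
\end{thm}

The conclusion holds for all exponents at once, so it does not matter how ``sufficiently large'' is interpreted.

\begin{cor}\label{c:gen}
Let $G$ be $\Mod_{g,p}$ with $3g-3+p\geq 3$, or the braid group $B_n$ with $n\geq 5$. No algorithm decides, for finite subsets of $G$, any of the following:
\begin{enumerate}
\item whether large powers generate a right-angled Artin group;
\item whether large powers generate a finitely presentable group;
\item whether large powers of two given sets generate isomorphic groups.
\end{enumerate}
In particular, the generalized isomorphism problem for $G$ is unsolvable.
\end{cor}

\begin{cor}\label{c:conj}
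Koberda's conjecture is false. The isomorphism problem is unsolvable for groups enveloped by three-dimensional right-angled Artin groups, even when one of the two groups is the enveloping group itself.
\end{cor}

A single collection of multitwists can also behave badly at every power.

\begin{thm}\label{t:fixed}
Suppose $\xi(\Sigma)\geq 3$. There is a finite set $\mF$ of multitwists such that for every $N\geq 1$, the group $\langle\mF^N\rangle$ has an unsolvable conjugacy problem, and membership in $\langle\mF^N\rangle$ is undecidable in $\Mod_{g,p}$.
\end{thm}

\subsection{Finite and solvable quotients}
One might hope to recognize the right-angled Artin case from finite or nilpotent quotients. With one more unit of complexity, we show that this is impossible.

\begin{thm}\label{t:prof}
Suppose $\xi(\Sigma)\geq 4$. In Theorem \ref{t:main} one can arrange that for all $i$ and $N$, the group $\langle\mF_i^N\rangle$ lies in a copy of $A(\gam_i)$, and that every homomorphism from $\langle\mF_i^N\rangle$ to a finite or solvable group extends uniquely to that copy.
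\end{thm}

Thus large powers of multitwists can generate a group which is not finitely presentable but has the profinite completion of a right-angled Artin group.

\subsection{Notes and open questions}
Unsolvable problems for subgroups of mapping class groups go back to the subgroups of $F_2\times F_2$ found by Mihailova \cite{Mih} and Miller \cite{Mil}. Bridson \cite{Bri} proved that the isomorphism problem for finitely presented subgroups is unsolvable in large genus. Kazachkov \cite{Kaz} recently proved that the membership problem is unsolvable as soon as $\xi\geq 2$. These results concern specially chosen generating sets, and do not address what happens when the generators are replaced by powers. In the positive direction, Koberda's theorem has geometric and effective versions \cite{CLM,Seo,Run}, and Jankiewicz and Schreve \cite{JS} gave a sufficient condition for clique elements to generate a right-angled Artin group.

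Bestvina--Brady groups are enveloped, so it already follows from \cite{BB} that finite presentability of enveloped groups is undecidable. That argument gives no control on the surface and does not address isomorphism. See \cite{CR} for the isomorphism problem for those groups.

Our proof of Theorem \ref{t:main} starts from Mihailova's diagonal subgroup. The relators, which would not survive the passage to powers, are spelled out by telescoping products of clique elements, in the spirit of the Dicks--Leary relations \cite{DL}. The main points are to show that this creates no unwanted relations, and that arbitrarily long relators fit on one fixed surface.

The proof of Theorem \ref{t:prof} uses presentations made of commuting triples. These are close relatives of the solution groups of Slofstra \cite{Slo}, for which van Dobben de Bruyn and Slofstra have proved an Adian--Rabin theorem \cite{DS}. To control finite quotients and central extensions, we find such presentations for Steinberg groups, using the Mermin--Peres magic square \cite{Mer}. We then apply an argument of Platonov and Tavgen \cite{PT}.

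When $\xi\leq 1$ the mapping class group is virtually free, and suitable powers generate a free group of computable rank. Our methods need three disjoint curves, so exactly two surfaces remain open.

\begin{quest}
Is the generalized isomorphism problem solvable for $\Mod_{0,5}$ and $\Mod_{1,2}$?
\end{quest}

The graphs $\gam_i$ grow with $i$, so we also do not know the answer to the following.

\begin{quest}
Is the isomorphism problem solvable for the groups enveloped by one fixed right-angled Artin group?
\end{quest}

\section{Three tools}

\subsection{From clique elements to multitwists}
A {\bf curve} is an isotopy class of essential, non-peripheral simple closed curves. Two curves {\bf cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. In the {\bf curve graph} of $\Sigma$, two distinct curves are adjacent if they do not cross. We write $T_c$ for the Dehn twist about $c$. Intersection numbers are computable, as is a word representing $T_c$.

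We use Koberda's theorem for twists in its effective form.

\begin{thm}[\cite{Kob,Seo,Run}]\label{t:kob}
Let $\gam$ be a finite induced subgraph of the curve graph of $\Sigma$. There is an $N_0$, computable from the intersection numbers of the vertices of $\gam$, such that for all $n\geq N_0$ the homomorphism
\[\phi_n:A(\gam)\to\Mod_{g,p},\qquad c\mapsto T_c^n,\]
is injective.
\end{thm}

\begin{cor}\label{c:stable}
Let $\gam$ be as above, and let $H<A(\gam)$ be generated by clique elements $h_1,\ldots,h_k$. Set $\mF=\{\phi_{N_0}(h_1),\ldots,\phi_{N_0}(h_k)\}$. Then $\mF$ consists of multitwists, and for every $N\geq 1$ we have
\[\langle\mF^N\rangle=\phi_{NN_0}(H)\cong H.\]
\end{cor}
\begin{proof}
The letters of $h_j$ commute, so $\phi_{N_0}(h_j)^N=\phi_{NN_0}(h_j)$.
\end{proof}

\subsection{A criterion for infinite presentability}
For a set $X$ of pairwise non-adjacent vertices, we write $F(X)$ for the free subgroup which they generate.

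\begin{lemma}\label{l:h2}
Let $d$ be a vertex of $\gam$, and let $X$ be a set of pairwise non-adjacent neighbors of $d$. Suppose that no edge $\{d,x\}$ with $x\in X$ lies in a triangle. Let $H<A(\gam)$ contain a nonzero power of $d$, and let $\Pi$ be the projection of $H\cap(\langle d\rangle\times F(X))$ to $F(X)$.

If $\Pi$ has infinite index in $F(X)$ and contains a nontrivial normal subgroup of $F(X)$, then $H_2(H,\bZ)$ is not finitely generated.
\end{lemma}
\begin{proof}
The hypotheses imply that the free group $\Pi$ has infinite rank \cite[\S I.3]{LS}. The group $P=H\cap(\langle d\rangle\times F(X))$ is a central extension of $\Pi$ by $\bZ$. Hence $P\cong\bZ\times\Pi$, and $H_2(P,\bZ)\cong H_1(\Pi,\bZ)$ has infinite rank.

Let $C$ be the universal cover of the Salvetti complex of $A(\gam)$. Let $C_0\subset C$ be the standard subcomplex stabilized by $\langle d\rangle\times F(X)$, which is the product of a line and a tree. Distinct translates of $C_0$ are disjoint. Therefore the classifying space $P\backslash C_0$ is a subcomplex of the classifying space $H\backslash C$.

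The complex $P\backslash C_0$ is two-dimensional, and its squares are labeled by edges $\{d,x\}$. None of these squares is a face of a $3$-cube of $H\backslash C$. So no nonzero $2$-cycle of $P\backslash C_0$ bounds in $H\backslash C$, and $H_2(P,\bZ)$ injects into $H_2(H,\bZ)$.
\end{proof}

\subsection{Presentations by involutions}
Call a finite presentation $\langle x_1,\ldots,x_n\mid r_1,\ldots,r_k\rangle$ {\bf involutive} if the relators are nonempty positive words and include $x_1^2,\ldots,x_n^2$.

For the rest of the paper, fix a finitely presented group $U$ with unsolvable word problem. We use the Adian--Rabin construction in the following form \cite[Lemma 3.6]{Mil}. Given a finitely presented group $K$ and a word $u$ in its generators, one can write down a finitely presented group $L$ with a homomorphism $K\to L$ such that the image of $u$ normally generates $L$, and such that $K\to L$ is injective if $u\neq 1$ in $K$.

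\begin{lemma}\label{l:ar}
Given a word $w$ in the generators of $U$, one can compute an involutive presentation of a group $Q_w$ which is trivial if $w=1$ in $U$, and which contains $U$ otherwise.
\end{lemma}
\begin{proof}
Apply the construction above to $K=U*\langle y\mid y^2\rangle$ and $u=[w,y]$, and let $Q_w=L$. We have $u=1$ exactly when $w=1$, which gives the dichotomy.

Since $u$ lies in the normal closure of $y$, the element $y$ normally generates $Q_w$. By enumerating consequences of the relators, we can express each generator of $Q_w$ as a product of conjugates of $y$. Tietze transformations then give a presentation whose generators are these finitely many conjugates. Their squares are trivial, so we may add them as relators and make all the other relators positive.
\end{proof}

\section{Encoding a presentation in an enveloped group}\label{s:code}

Let $\langle x_1,\ldots,x_n\mid r_1,\ldots,r_k\rangle$ be an involutive presentation of a group $Q$. Concatenate the relators, without cancellation, as
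\[r_1r_2\cdots r_k=x_{j(1)}x_{j(2)}\cdots x_{j(m)}.\]
Call $i\in\{0,\ldots,m\}$ a {\bf break} if $i=0$ or if a relator ends at position $i$.

\subsection{The graph and the subgroup}
Let $\gam_{m,n}$ be the graph with vertices
\[x_1,\ldots,x_n,\qquad c_0,\ldots,c_m,\qquad v_i,\ a_i,\ s_i,\ s_i',\ b_i\quad(1\leq i\leq m),\]
and with exactly the following edges:
\begin{itemize}
\item every $v_i$ is joined to every $x_j$;
\item $s_i$ is joined to $s_i'$, and both are joined to $v_i$, $a_i$ and $b_i$;
\item $c_{i-1}$ is joined to $a_i$, and $b_i$ is joined to $c_i$.
\end{itemize}
The largest cliques of $\gam_{m,n}$ are triangles. Let $H<A(\gam_{m,n})$ be generated by the following clique elements:
\begin{align}
&v_ix_{j(i)} &&(1\leq i\leq m),\label{e:diag}\\
&c_{i-1}^{-1}a_i,\quad a_i^{-1}s_i,\quad s_i^{-1}v_is_i',\quad (s_i')^{-1}b_i,\quad b_i^{-1}c_i &&(1\leq i\leq m),\label{e:rail}\\
&c_i &&(i\text{ a break}).\label{e:break}
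\end{align}
Write $F=F(\{x_1,\ldots,x_n\})$, and write $f\mapsto\bar f$ for the quotient map $F\to Q$.

\begin{prop}\label{p:code}
The group $H$ has the following properties.
\begin{enumerate}
\item $H\cap F=\ker(F\to Q)$.
\item If $Q$ is trivial then $H=A(\gam_{m,n})$.
\item If $Q$ is infinite then $H_2(H,\bZ)$ is not finitely generated.
\end{enumerate}
\end{prop}

We first produce the relators, and then build an action which shows that nothing more has been produced.

\subsection{The relators lie in $H$}

\begin{lemma}\label{l:lower}
We have $\ker(F\to Q)<H$.
\end{lemma}
\begin{proof}
The product of the five elements in \eqref{e:rail} is $c_{i-1}^{-1}v_ic_i$. Let $\alpha<\beta$ be consecutive breaks. Multiplying these products for $\alpha<i\leq\beta$ and using \eqref{e:break} gives
\[v_{\alpha+1}\cdots v_\beta\in H.\]
The $v_i$ commute with $F$, so the product of the elements \eqref{e:diag} over the same range is
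\[(v_{\alpha+1}\cdots v_\beta)(x_{j(\alpha+1)}\cdots x_{j(\beta)}).\]
Thus each relator lies in $H\cap F$.

Conjugation by $v_ix_{j(i)}$ acts on $F$ as conjugation by $x_{j(i)}$, and every $x_j$ occurs in some relator. Hence $H\cap F$ is normal in $F$.
\end{proof}

The same telescoping works with the $\ell^{th}$ powers of the generators. So $H$ is forced to contain $x_{j(\alpha+1)}^\ell\cdots x_{j(\beta)}^\ell$ for every $\ell$. For an involutive presentation these words are already consequences of the relators, and this is the reason for working with involutions.

\subsection{An action on $Q$}
Let $y,q\in Q$ with $y^2=1$. Let $\kappa(y,q)$ be the permutation of the set $Q$ which exchanges $1$ with $q$, exchanges $y$ with $qy$, and fixes all other points. This is well defined. If $y=1$ or $q=y$, the two exchanges coincide and are performed once. If $q=1$, both are trivial. In all other cases the four points are distinct.

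\begin{lemma}\label{l:kappa}
The permutation $\kappa(y,q)$ commutes with $\kappa(y,qy)$, with $\kappa(1,q)$, and with right multiplication by $y$.
\end{lemma}
\begin{proof}
If $y=1$ there is nothing to prove. If $y\neq 1$ and $q\in\{1,y\}$, then each of the three permutations $\kappa(y,q)$, $\kappa(y,qy)$, $\kappa(1,q)$ is the identity or the transposition $(1\;y)$. This transposition commutes with right multiplication by $y$.

Otherwise, the set $\{1,y,q,qy\}$ has four elements and is preserved by right multiplication by $y$. On this set, $\kappa(y,q)$, $\kappa(y,qy)$ and right multiplication by $y$ are the three double transpositions, which commute. Off this set, $\kappa(y,q)$ is trivial. Finally, $\kappa(1,q)=(1\;q)$ is one of the two disjoint cycles of $\kappa(y,q)$.
\end{proof}

\begin{lemma}\label{l:upper}
There is a right action of $A(\gam_{m,n})$ on the set $Q$ in which $H$ fixes $1$, and in which
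\[q\cdot v_i=q\,\bar x_{j(i)},\qquad q\cdot f=\bar f^{-1}q\quad(f\in F).\]
\end{lemma}
\begin{proof}
Put $y_i=\bar x_{j(i)}$ and $q_i=y_1\cdots y_i$, with $q_0=1$. Note that $q_i=1$ at every break. Let $v_i$ and $F$ act by the displayed formulas, and let the other vertices act by
\[c_i\mapsto\kappa(1,q_i),\qquad a_i,s_i\mapsto\kappa(y_i,q_{i-1}),\qquad s_i',b_i\mapsto\kappa(y_i,q_i).\]
Left and right multiplications commute, which accounts for the edges $\{v_i,x_j\}$. Since $q_i=q_{i-1}y_i$, Lemma \ref{l:kappa} accounts for every other edge. So this defines an action.

It remains to check that the generators of $H$ fix $1$. For \eqref{e:diag}, we have $1\cdot v_ix_{j(i)}=y_i^{-1}y_i=1$. Each of $c_{i-1},a_i,s_i$ exchanges $1$ with $q_{i-1}$, and each of $s_i',b_i,c_i$ exchanges $1$ with $q_i$. This handles the four elements of length two in \eqref{e:rail}. The element $s_i^{-1}v_is_i'$ sends
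\[1\mapsto q_{i-1}\mapsto q_{i-1}y_i=q_i\mapsto 1.\]
If $i$ is a break then $c_i$ acts trivially, which handles \eqref{e:break}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:code}]
In the action of Lemma \ref{l:upper}, the stabilizer of $1$ in $F$ is $\ker(F\to Q)$. Together with Lemma \ref{l:lower}, this proves (1).

Suppose that $Q$ is trivial. Then $F<H$, so each $v_i$ lies in $H$ by \eqref{e:diag}. We have $c_0\in H$ by \eqref{e:break}. The elements \eqref{e:rail} now show, one after another, that $a_1,s_1,s_1',b_1,c_1,a_2,\ldots,c_m$ lie in $H$. This proves (2).

Suppose that $Q$ is infinite. We apply Lemma \ref{l:h2} with $d=v_1$ and $X=\{x_1,\ldots,x_n\}$. The neighbors of $x_j$ are pairwise non-adjacent, so $x_j$ lies in no triangle. By (1),
\[v_1^2=(v_1x_{j(1)})^2x_{j(1)}^{-2}\in H.\]
The projection $\Pi$ contains the nontrivial normal subgroup $\ker(F\to Q)$. If $v_1^\ell f\in H$ with $f\in F$, then Lemma \ref{l:upper} gives $\bar f^{-1}y_1^\ell=1$. So the image of $\Pi$ in $Q$ has at most two elements, and $\Pi$ has infinite index in $F$. This proves (3).
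\end{proof}

\section{Realizing the graphs on a fixed surface}

In this section we prove:

\begin{prop}\label{p:curves}
Suppose $\xi(\Sigma)\geq 3$. For all $m$ and $n$, one can compute an induced subgraph of the curve graph of $\Sigma$ which is isomorphic to $\gam_{m,n}$.
\end{prop}

We use two facts about an essential subsurface $Y$ of complexity one. First, $Y$ contains infinitely many curves, and any two of them cross and fill $Y$. Second, and as a consequence, a curve which crosses $\partial Y$ is disjoint from at most one curve of $Y$.

\subsection{A configuration of six curves}

\begin{lemma}\label{l:base}
Suppose $\xi(\Sigma)\geq 3$. There are disjoint subsurfaces $Y,Y'$ of complexity one with a common boundary curve $z$, distinct curves $v,v'$ in $Y$, and distinct, pairwise disjoint curves $s,s',t$, such that:
\begin{enumerate}
\item each of $s,s',t$ crosses $z$;
\item $s$ and $s'$ are disjoint from $v$, and $t$ is disjoint from $v'$.
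\end{enumerate}
\end{lemma}
\begin{proof}
Cutting along a nonseparating curve, or along a curve which bounds a twice-punctured disk, produces a connected subsurface whose complexity is smaller by one. So it suffices to treat the three surfaces of complexity three.

{\it The surface $\Sigma_{0,6}$.} Place punctures $1,\ldots,6$ in cyclic order on the equator. For a string $I$ of cyclically consecutive punctures, let $[I]$ be the curve surrounding the arc of the equator through $I$. Two such curves are disjoint exactly when one of the two sets of punctures cut off by the first is contained in one of those cut off by the second. Take
\[z=[123],\quad v=[12],\quad v'=[23],\quad s=[34],\quad s'=[345],\quad t=[61].\]
Here $Y$ and $Y'$ are the two sides of $z$.

{\it The surface $\Sigma_{2,0}$.} Lift the previous configuration through the hyperelliptic cover, which induces an isomorphism of curve graphs. The curve $z$ lifts to a curve separating two one-holed tori, and the lifts of $v$ and $v'$ lie in one of them.

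{\it The surface $\Sigma_{1,3}$.} Puncture $\bR^2/\bZ^2$ at $(\frac12,\frac14)$, $(\frac12,\frac12)$ and $(\frac12,\frac34)$. Let $Y'$ be a thin disk around the segment $\{\frac12\}\times[\frac14,\frac34]$, let $z=\partial Y'$, and let $Y$ be the complementary torus. Let $v,s,s'$ be the horizontal circles at heights $0,\frac38,\frac58$. Let $v'$ be the vertical circle through the origin, and let $t$ surround the segment $\{\frac12\}\times[\frac34,\frac54]$. All the required disjointness is visible.

The curves $s$ and $s'$ are nonseparating, disjoint from $v$, and distinct from $v$. So they lie in neither $Y'$ nor $Y$, and therefore cross $z$. The curve $t$ bounds a twice-punctured disk, so it does not lie in $Y$. In the annulus between $s'$ and $s$ which contains $v$, the curve $v$ separates the two punctures enclosed by $t$. So $t$ crosses $v$, and it neither lies in $Y'$ nor equals $z$. Hence $t$ crosses $z$.
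\end{proof}

\subsection{Repeating the configuration}

\begin{proof}[Proof of Proposition \ref{p:curves}]
Take the curves of Lemma \ref{l:base}. For $\ell\geq 0$ put
\[(w_\ell,P_\ell)=\begin{cases}(v,\{s,s'\})&\ell\text{ even},\\ (v',\{t\})&\ell\text{ odd}.\end{cases}\]
Given integers $K_0,K_1,\ldots$, define
\[g_0=1,\qquad g_{\ell+1}=g_\ell T_{w_\ell}^{K_\ell},\qquad u_\ell=g_\ell(w_\ell),\qquad R_\ell=g_\ell(P_\ell).\]
Each $g_\ell$ is supported on $Y$. So $u_\ell$ lies in $Y$, and the curves of $R_\ell$ cross $z$ and are disjoint from $u_\ell$. It follows that they cross every other curve of $Y$.

The twist $T_{w_\ell}$ fixes $w_\ell$ and each curve of $P_\ell$. Hence
\[\{u_\ell,u_{\ell+1}\}=g_{\ell+1}\{v,v'\},\qquad R_\ell\cup R_{\ell+1}=g_{\ell+1}\{s,s',t\}.\]
Thus $u_\ell\neq u_{\ell+1}$, and $R_\ell\cup R_{\ell+1}$ consists of three distinct, pairwise disjoint curves.

We choose the $K_\ell$ inductively so that
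\begin{equation}\label{e:cross}
\text{each curve of }\{u_{\ell+1}\}\cup R_{\ell+1}\text{ crosses each curve of }\{u_k\}\cup R_k\text{ for all }k<\ell.
\end{equation}
Suppose that $K_0,\ldots,K_{\ell-1}$ have been chosen. Then $u_k\neq u_\ell$ for $k<\ell$, so every curve $\beta\in\{u_k\}\cup R_k$ crosses $u_\ell$. Every curve $\alpha\in g_\ell(\{w_{\ell+1}\}\cup P_{\ell+1})$ crosses $u_\ell$ as well. The curves of $\{u_{\ell+1}\}\cup R_{\ell+1}$ are the images of these curves $\alpha$ under $T_{u_\ell}^{K_\ell}$. By \cite[Proposition 3.4]{FM},
\[i(T_{u_\ell}^{K}(\alpha),\beta)\geq |K|\,i(\alpha,u_\ell)\,i(u_\ell,\beta)-i(\alpha,\beta).\]
So \eqref{e:cross} holds for all large $K_\ell$, and a suitable value can be computed.

We now name the vertices. For $1\leq i\leq m$ put
\[v_i=u_{4i},\qquad \{a_i\}=R_{4i-1},\qquad \{s_i,s_i'\}=R_{4i},\qquad \{b_i\}=R_{4i+1}.\]
For $0\leq i\leq m$, let $c_i$ be one of the two curves of $R_{4i+2}$. Finally, let $x_1,\ldots,x_n$ be distinct curves of $Y'$ which cross $s$, $s'$ and $t$. This excludes at most three curves of $Y'$. The $x_j$ are fixed by every $g_\ell$, so they cross all the curves of every $R_\ell$.

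The resulting intersection pattern is as follows. The $v_i$ cross one another, the $x_j$ cross one another, and each $v_i$ is disjoint from each $x_j$. The curve $v_i$ is disjoint from the curves of $R_\ell$ exactly when $\ell=4i$. Curves of $R_k$ and $R_\ell$ are disjoint exactly when $|k-\ell|\leq 1$. All the named curves are distinct, and these are precisely the adjacencies of $\gam_{m,n}$.
\end{proof}

\section{Decision problems for large powers}

\begin{proof}[Proof of Theorem \ref{t:main}]
List the words in the generators of $U$ as $w_1,w_2,\ldots$, and let $W$ be the set of those $i$ for which $w_i=1$ in $U$. This set is not recursive.

Apply Section \ref{s:code} to the involutive presentation of $Q_{w_i}$ given by Lemma \ref{l:ar}. This gives a graph $\gam_i$ and an enveloped group $H_i<A(\gam_i)$, each of whose generators involves at most three vertices. Realize $\gam_i$ on $\Sigma$ by Proposition \ref{p:curves}, and let $\mF_i$ be the set furnished by Corollary \ref{c:stable}. Every step is effective, and $\langle\mF_i^N\rangle\cong H_i$ for all $N\geq 1$.

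The group $Q_{w_i}$ is trivial if $i\in W$ and infinite otherwise. Proposition \ref{p:code} now gives both conclusions.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:gen} and \ref{c:conj}]
Right-angled Artin groups are finitely presented. So the following are each equivalent to $i\in W$: the group $H_i$ is a right-angled Artin group; it is finitely presentable; it is isomorphic to $A(\gam_i)$. This proves Corollary \ref{c:conj}, and parts (1) and (2) of Corollary \ref{c:gen} for $\Mod_{g,p}$.

For part (3), compare $\mF_i$ with the set of twists $T_c^{N_0}$ about the vertices of $\gam_i$. The $N^{th}$ powers of the latter generate $A(\gam_i)$ for every $N\geq 1$. A solution of the generalized isomorphism problem would decide this comparison.

For $B_n$, regard the curves of $\Sigma_{0,n+1}$ as curves in the $n$-punctured disk. Then each $\phi_N$ lifts to a homomorphism $A(\gam_i)\to B_n$, which is injective whenever $\phi_N$ is. Since $\xi(\Sigma_{0,n+1})=n-2\geq 3$, the same argument applies.
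\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
By Lemma \ref{l:ar}, some group $Q$ with unsolvable word problem has an involutive presentation. Add a redundant trivial generator, so that the first relator is the one-letter word $x_1$. Let $H$ be the associated enveloped group, and let $\mF$ be given by Proposition \ref{p:curves} and Corollary \ref{c:stable}.

For $f\in F$, the mapping class $\phi_{NN_0}(f)$ lies in $\langle\mF^N\rangle$ if and only if $f\in H$. By Proposition \ref{p:code}, this happens if and only if $\bar f=1$. So membership is undecidable.

Next let $h=v_1x_1$. Both $x_1$ and $h$ lie in $H$, so $v_1\in H$. The vertices $v_1$ and $x_1$ have no common neighbor. By Servatius' centralizer theorem \cite{Ser}, the centralizer of $h$ in $A(\gam_{m,n})$ is therefore $\langle v_1,x_1\rangle$, which is contained in $H$.

For $f\in F$, the element $f^{-1}hf=v_1\cdot f^{-1}x_1f$ lies in $H$, because $\bar x_1=1$. We can write it in the generators of $H$ by exhaustive search, since the word problem in $A(\gam_{m,n})$ is solvable. As $H$ contains the centralizer of $h$, this element is conjugate to $h$ within $H$ if and only if $f\in H$, that is, if and only if $\bar f=1$.
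\end{proof}

\section{Steinberg groups and finite quotients}

We now prove Theorem \ref{t:prof}. In complexity at least four, the enveloped group can be taken to be a fiber product.

\subsection{Commuting triples}
A {\bf triple presentation} consists of a finite set $X$ and a set $\mT\subset X^3$ such that every element of $X$ occurs in some triple. It defines the group
\[Q=\langle X\mid xy=yx=z\text{ for all }(x,y,z)\in\mT\rangle.\]
Let $G$ be the free product of $\langle d\rangle\cong\bZ$ with one group $\langle a_\tau,b_\tau\rangle\cong\bZ^2$ for each $\tau\in\mT$. Then $G\times F(X)$ is a right-angled Artin group. Define a surjection $G\to Q$ by $d\mapsto 1$, $a_\tau\mapsto x$ and $b_\tau\mapsto y$, where $\tau=(x,y,z)$.

\begin{lemma}\label{l:fiber}
The fiber product $H<G\times F(X)$ of the maps $G\to Q$ and $F(X)\to Q$ is generated by the clique elements
\[d,\qquad a_\tau x,\qquad b_\tau y,\qquad a_\tau b_\tau z\qquad(\tau=(x,y,z)\in\mT).\]
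If $Q$ is infinite and $\ker(F(X)\to Q)\neq 1$, then $H_2(H,\bZ)$ is not finitely generated.
\end{lemma}
\begin{proof}
These elements generate a subgroup $H'<H$ which surjects onto both factors. Hence $H'\cap F(X)$ is normal in $F(X)$. It contains
\[(a_\tau x)(b_\tau y)(a_\tau b_\tau z)^{-1}=xyz^{-1},\]
and similarly $yxz^{-1}$. So $H'$ contains $\ker(F(X)\to Q)$, which is the kernel of $H\to G$. Thus $H'=H$. The second claim is Lemma \ref{l:h2}, with $\Pi=\ker(F(X)\to Q)$.
\end{proof}

\subsection{Triple presentations of Steinberg groups}
Let $R$ be an associative unital $\bF_2$-algebra. The {\bf Steinberg group} $\St(R)=\St_5(R)$ is generated by symbols $e_{ij}(r)$, for $r\in R$ and distinct $i,j\in\{1,\ldots,5\}$, subject to
\begin{align}
e_{ij}(r)e_{ij}(s)&=e_{ij}(r+s),\notag\\
[e_{ij}(r),e_{kl}(s)]&=1&&(j\neq k,\ i\neq l),\label{e:S2}\\
[e_{ij}(r),e_{jk}(s)]&=e_{ik}(rs)&&(i\neq k).\label{e:S3}
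\end{align}
This group is perfect, and it is nontrivial when $R\neq 0$ because it maps onto the group generated by the elementary matrices. Every central extension of $\St(R)$ splits \cite[Theorem 5.10]{Miln}. If $R$ is a finitely presented ring, then $\St(R)$ is finitely presented \cite[Theorem 3]{KM}.

For a normal subgroup $L<\St(R)$, the relations \eqref{e:S3} show that
\[I(L)=\{r\in R\mid e_{ij}(r)\in L\}\]
is a two-sided ideal which does not depend on $i$ and $j$. This has two consequences. First, $\St(R/I)$ is obtained from $\St(R)$ by killing $e_{12}(\rho)$ for a set of generators $\rho$ of the ideal $I$. Second, if $R$ has no nonzero finite quotient, then $\St(R)$ has no nontrivial finite quotient.

\begin{prop}\label{p:st}
Fix a finite set $T$, and let $\bF_2\langle T\rangle$ be the free algebra on $T$. Given $\rho_1,\ldots,\rho_k\in\bF_2\langle T\rangle$, one can compute a triple presentation of $\St(R)$, where $R=\bF_2\langle T\rangle/(\rho_1,\ldots,\rho_k)$.
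\end{prop}
\begin{proof}
For $D\geq 1$, let $S_D$ be generated by the symbols $e_{ij}(u)$, where $u$ is a monomial of degree at most $D$. Impose the relations $e_{ij}(u)^2=1$, together with all instances of \eqref{e:S2} and \eqref{e:S3} which involve only these generators.

A generator of degree at least two is a commutator of generators of smaller degree. So the maps $S_D\to S_{D+1}$ are surjective. Their direct limit is $\St(\bF_2\langle T\rangle)$, which is finitely presented. Hence these maps are isomorphisms for all $D\geq D_0$, where $D_0$ depends only on $T$.

Choose $D\geq D_0$ at least as large as the degree of each $\rho_i$. Adding the relators $e_{12}(\rho_i)$, each a product of commuting generators, gives a finite presentation of $\St(R)$.

We now convert the relations into triples. Every triple we use will hold in $\St(R)$, every new generator will be defined by a triple, and the triples will imply the old relations. So the group does not change.

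Add a generator $o$ with the triple $(o,o,o)$, which makes it trivial. A relation $x^2=1$ becomes $(x,x,o)$. A relation $[x,y]=1$ becomes $(x,y,z)$, with $z$ a new generator. A relator $e_{12}(\rho_i)$ is encoded by introducing generators for its partial products, and imposing $(z,o,o)$ on the last one.

It remains to treat a relation $[\alpha,\beta]=J$ of type \eqref{e:S3}, where
\[\alpha=e_{ij}(u),\qquad\beta=e_{jk}(u'),\qquad J=e_{ik}(uu').\]
Choose $l\notin\{i,j,k\}$, and put $\alpha'=e_{il}(u)$ and $\beta'=e_{lk}(u')$. By \eqref{e:S2}, both $\alpha'$ and $\beta'$ commute with both $\alpha$ and $\beta$, and $J$ commutes with all four. Given these relations and the fact that the generators square to $1$, the relation $[\alpha,\beta]=J$ is equivalent to $\beta\alpha=\alpha\beta J$, and hence to
\begin{equation}\label{e:mermin}
(\alpha'\beta)(\alpha\beta')=\big((\alpha'\alpha)(\beta\beta')\big)J.
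\end{equation}
In $\St(R)$ we have $[\alpha,\beta]=[\alpha',\beta']=J$ and $J^2=1$. Therefore
\[[\alpha'\beta,\alpha\beta']=J^2=1,\qquad[\alpha'\alpha,\beta\beta']=J^2=1.\]
So each of the seven multiplications in \eqref{e:mermin} is a multiplication of two commuting elements. Introduce a generator for each product, using the same generator for the two sides. This expresses \eqref{e:mermin} by seven triples.
\end{proof}

\subsection{Extending homomorphisms}
The next lemma is a form of the Platonov--Tavgen criterion \cite{PT}. We include a proof, since we need solvable targets as well as finite ones.

\begin{lemma}\label{l:pt}
Let $Q$ be a perfect group which has no nontrivial finite quotient, and all of whose central extensions split. Let $H<G_1\times G_2$ be the fiber product of two surjections onto $Q$. Then every homomorphism $\pi$ from $H$ to a finite or solvable group $E$ extends uniquely to $G_1\times G_2$.
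\end{lemma}
\begin{proof}
Put $L_i=H\cap G_i$ and $E_i=\pi(L_i)$. The groups $E_1$ and $E_2$ commute. Since $H/(L_1\times L_2)\cong Q$ has no nontrivial finite or solvable quotient, we have $\pi(H)=E_1E_2$. Hence
\[\yt H=\{(h,e)\in H\times E_1\mid e^{-1}\pi(h)\in E_2\}\]
is a central extension of $H$ by $E_1\cap E_2$.

The subgroup $M=\{(l_1l_2,\pi(l_1))\mid l_i\in L_i\}$ is normal in $\yt H$, and $\yt H/M$ is a central extension of $Q$ by $E_1\cap E_2$. This extension splits. The preimage in $\yt H$ of a complement is the graph of a homomorphism $\pi_1:H\to E_1$ which agrees with $\pi$ on $L_1$ and kills $L_2$. Then $\pi_2(h)=\pi_1(h)^{-1}\pi(h)$ defines a homomorphism $H\to E_2$ which kills $L_1$.

Thus $\pi_1$ and $\pi_2$ descend to $H/L_2=G_1$ and $H/L_1=G_2$. Their images commute, and their product extends $\pi$.

Two extensions together give a homomorphism $G_1\times G_2\to E\times E$. Since $Q\times Q$ has no nontrivial finite or solvable quotient, its image equals the image of $L_1\times L_2$. That image lies in the diagonal, so the two extensions agree.
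\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prof}]
For a word $w$ in the generators of $U$, let $R_w$ be obtained from the finitely presented algebra $\bF_2[U]$ by adjoining generators $\lambda_1,\lambda_2,\mu_1,\mu_2$ and the relations
\[\lambda_i(1+w)\mu_j=\delta_{ij}\qquad(1\leq i,j\leq 2).\]
If $w=1$ in $U$ then $R_w=0$.

If $w\neq 1$, let $V$ be the direct sum of a countably infinite number of copies of $\bF_2[U]$. The operator $1+w$ has infinite rank on $V$, so it is injective on a subspace $V_1\oplus V_2$ with both summands infinite-dimensional. Let $\mu_j$ act as a linear isomorphism $V\to V_j$. Then $(1+w)\mu_1$ and $(1+w)\mu_2$ are injective with independent images, so linear maps $\lambda_i$ satisfying the relations exist. Hence $R_w\neq 0$.

In any quotient $R'$ of $R_w$, the map $(r_1,r_2)\mapsto\mu_1r_1+\mu_2r_2$ is an injection $R'\times R'\to R'$. So $R_w$ has no nonzero finite quotient. It follows that $\St(R_w)$ always satisfies the hypotheses of Lemma \ref{l:pt}. It is trivial if $w=1$, and infinite otherwise.

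The generating set of $R_w$ does not depend on $w$, so Proposition \ref{p:st} computes a triple presentation of $\St(R_w)$. Let $H_w<G\times F(X)$ be the enveloped group of Lemma \ref{l:fiber}. It equals $G\times F(X)$ if $w=1$, and $H_2(H_w,\bZ)$ is not finitely generated otherwise. By Lemma \ref{l:pt}, it has the required extension property.

It remains to realize the defining graph of $G\times F(X)$ on $\Sigma$. Let $Y'\subset\Sigma$ be a one-holed torus if $g\geq 1$, and a disk with three punctures if $g=0$. Its complement $Y$ is connected and has complexity $\xi(\Sigma)-2\geq 2$. Represent the elements of $X$ by distinct curves of $Y'$.

Choose two distinct, disjoint curves $a,b$ in $Y$, and a pseudo-Anosov map $\psi$ of $Y$. For all large $|k|$, both $\psi^k(a)$ and $\psi^k(b)$ cross both $a$ and $b$. So we may represent the pairs $(a_\tau,b_\tau)$ by images of $(a,b)$ under widely spaced powers of $\psi$, and represent $d$ by a further such image of $a$. These curves span the required induced subgraph. Corollary \ref{c:stable} completes the proof.
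\end{proof}

\begin{thebibliography}{99}
\bibitem{BB}M. Bestvina and N. Brady. Morse theory and finiteness properties of groups. {\it Invent. Math.} 129, 1997.
\bibitem{Bri}M. R. Bridson. On the subgroups of right-angled Artin groups and mapping class groups. {\it Math. Res. Lett.} 20, 2013.
\bibitem{CR}Y.-C. Chang and L. Ruffoni. Matroids and isomorphism problems for Bestvina--Brady groups. arXiv:2609.16345.
\bibitem{CLM}M. Clay, C. Leininger and J. Mangahas. The geometry of right-angled Artin subgroups of mapping class groups. {\it Groups Geom. Dyn.} 6, 2012.
\bibitem{DL}W. Dicks and I. J. Leary. Presentations for subgroups of Artin groups. {\it Proc. Amer. Math. Soc.} 127, 1999.
\bibitem{DS}J. van Dobben de Bruyn and W. Slofstra. An Adian--Rabin theorem for quantum automorphism groups of graphs. arXiv:2610.40590.
\bibitem{FM}B. Farb and D. Margalit. {\it A primer on mapping class groups}. Princeton University Press, 2012.
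\bibitem{JS}K. Jankiewicz and K. Schreve. Right-angled Artin subgroups of Artin groups. arXiv:2010.06046.
\bibitem{Kaz}I. Kazachkov. The membership problem for right-angled Artin groups and mapping class groups. arXiv:2611.37215.
\bibitem{Kob}T. Koberda. Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups. {\it Geom. Funct. Anal.} 22, 2012. arXiv:1007.1118.
\bibitem{KM}S. Krsti\'c and J. McCool. Presenting $GL_n(k\langle T\rangle)$. {\it J. Pure Appl. Algebra} 141, 1999.
\bibitem{LS}R. C. Lyndon and P. E. Schupp. {\it Combinatorial group theory}. Springer, 1977.
\bibitem{Mer}N. D. Mermin. Simple unified form for the major no-hidden-variables theorems. {\it Phys. Rev. Lett.} 65, 1990.
\bibitem{Mih}K. A. Mihailova. The occurrence problem for direct products of groups. {\it Dokl. Akad. Nauk SSSR} 119, 1958.
\bibitem{Mil}C. F. Miller III. Decision problems for groups: survey and reflections. In {\it Algorithms and classification in combinatorial group theory}, MSRI Publ. 23, Springer, 1992.
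\bibitem{Miln}J. Milnor. {\it Introduction to algebraic $K$-theory}. Ann. of Math. Studies 72, 1971.
\bibitem{PT}V. P. Platonov and O. I. Tavgen. Grothendieck's problem on profinite completions of groups. {\it Soviet Math. Dokl.} 33, 1986.
\bibitem{Run}I. Runnels. Effective generation of right-angled Artin groups in mapping class groups. arXiv:2004.13585.
\bibitem{Seo}D. Seo. Powers of Dehn twists generating right-angled Artin groups. {\it Algebr. Geom. Topol.} 21, 2021. arXiv:1909.03394.
\bibitem{Ser}H. Servatius. Automorphisms of graph groups. {\it J. Algebra} 126, 1989.
\bibitem{Slo}W. Slofstra. Tsirelson's problem and an embedding theorem for groups arising from non-local games. {\it J. Amer. Math. Soc.} 33, 2020.
\end{thebibliography}
\end{document}
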